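\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{\bf\Large From Cauchy--Schwarz Inequalities to Squared Norms in Large Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hermitian polynomial that is not a sum of squared moduli of holomorphic polynomials may become one when raised to a power. Answering a question of D'Angelo (2011), we show that this happens if and only if the Hermitian form of the polynomial is positive on the secant vectors and the Zariski tangent vectors of an associated algebraic cone. The polynomial may have zeros and the cone may be singular.

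The same method extends the Positivstellensatz of Catlin and D'Angelo to singular projective varieties. It also determines which Hermitian polynomials with zeros satisfy the conclusion of Quillen's theorem.
\end{abstract}

\section{Introduction}

A real-valued polynomial $r$ on $\C^d$ is a \emph{squared norm} if $r=|f_1|^2+\dots+|f_s|^2$ for holomorphic polynomials $f_j$. Squared norms are the sums of squares of complex geometry. They arise in the study of proper maps between balls and of isometric embeddings into projective space.

Being a squared norm is much stronger than being nonnegative. For example,
\[
(|z_1|^2+|z_2|^2)^4-\lambda|z_1z_2|^4
\]
is nonnegative for $\lambda\le16$, but is a squared norm only for $\lambda\le6$. Taking powers helps, up to a point: a nonnegative member of this family has a power that is a squared norm exactly when $\lambda<8$ (D'Angelo and Varolin, 2004).

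D'Angelo (2011) poses four Hermitian analogues of Hilbert's seventeenth problem. The first two concern quotients and divisors of squared norms, and are solved in Varolin (2008) and in D'Angelo's paper. Analogue~3 asks for tractable necessary and sufficient conditions for a nonnegative polynomial to have a power that is a squared norm. A Cauchy--Schwarz inequality is known to be necessary, and Catlin and D'Angelo (1999) show that a strict version of it is sufficient on a compact complex manifold. But a general polynomial determines a singular variety, and to our knowledge the problem has remained open.

We give a complete answer (Theorem~\ref{thm:main}). Write $r(z)=[h(z),h(z)]$, where $h$ is a polynomial map with linearly independent components and $[\cdot,\cdot]$ is a nondegenerate Hermitian form. Let $Y$ be the closed cone generated by the values of $h$. Then some power of $r$ is a squared norm if and only if the form is positive on the nonzero sums of two vectors of $Y$, and on the nonzero Zariski tangent vectors of $Y$ away from its vertex. In that case all large powers are squared norms.

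Our approach resembles the one that Mu, Pomatto, Strack and Tamuz (2021) use to compare statistical experiments in large samples. They single out divergences that are additive under products, so that the inequalities between them do not depend on the number of factors. They then show that strict inequalities force an exact comparison of high powers, by an exponential tilting estimate that is uniform in the point of tilting. Here the additive quantity is the logarithmic gap in the Cauchy--Schwarz inequality, and tilting again handles the generic case.

The second ingredient, which is the main new step, removes the genericity assumption. We add to a power of the form a large multiple of the squared equations of $Y$. This leaves the corresponding power of $r$ unchanged. We show that under our condition the resulting \emph{perfected kernel} is generic on the whole ambient projective space (Theorem~\ref{thm:perfect}).

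\medskip

We apply the method to a second question. Quillen (1968) proved that if a bihomogeneous polynomial $p$ is positive away from the origin, then $\|z\|^{2n}p$ is a squared norm for large $n$. When $p$ has zeros this may fail. We characterize when it holds, with $\|z\|^2$ replaced by any polynomial covered by our first result (Theorem~\ref{thm:mult}).

The closest earlier result is the theorem of Catlin and D'Angelo (1999). Tan and To (2019) point out that no version of it for singular varieties was known, and Theorem~\ref{thm:singular} provides one. We compare our results with these and other papers in \S\ref{sec:lit}.

Definitions are collected in \S\ref{sec:model}. We state the characterization in \S\ref{sec:char} and the extension of Quillen's theorem in \S\ref{sec:mult}. The characterization is proved in \S\ref{sec:proof}, and the remaining proofs are in the appendix.

\section{Setting}\label{sec:model}

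\subsection{Hermitian Polynomials}

A \emph{Hermitian polynomial} is a function
\[
r(z,w)=\sum_{\alpha,\beta}c_{\alpha\beta}z^\alpha\bar w^\beta,\qquad z,w\in\C^d,
\]
whose coefficients form a finite Hermitian matrix. It is determined by the real polynomial $r(z)=r(z,z)$, and we identify the two. It is a squared norm if and only if $(c_{\alpha\beta})$ is positive semidefinite. Equivalently, the matrix $(r(z_i,z_j))$ is positive semidefinite for every finite list of points. Products of squared norms are squared norms.

If $r\ne0$, diagonalizing the coefficient matrix gives
\begin{equation}\label{eq:rep}
r(z,w)=[h(z),h(w)],\qquad h=(h_0,\dots,h_N).
\end{equation}
Here the $h_j$ are linearly independent holomorphic polynomials, and $[\cdot,\cdot]$ is a nondegenerate Hermitian form on $\C^{N+1}$, linear in its first argument. The representation is unique up to a linear change of coordinates. The polynomial $r$ is a squared norm exactly when the form is positive definite.

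\subsection{The Cone of a Polynomial}

Let $I\subset\C[y_0,\dots,y_N]$ be the ideal generated by the homogeneous polynomials $q$ with $q(h(z))\equiv0$, and let $I_n$ be its part of degree $n$. This ideal is the kernel of the substitution $y=\lambda h(z)$ into $\C[\lambda,z]$, so it is prime. It contains no nonzero linear form.

The \emph{cone of $r$} is the zero set $Y\subset\C^{N+1}$ of $I$. It is the closure of $\{\lambda h(z):\lambda\in\C,\ z\in\C^d\}$ in both the Zariski and the Euclidean topology, since this set is constructible. The \emph{Zariski tangent space} at $y\in Y\setminus\{0\}$ is
\[
T_y=\{v\in\C^{N+1}:\ dq_y(v)=0\text{ for all }q\in I\}.
\]
It is a linear space containing $y$. At a singular point its dimension exceeds that of $Y$.

\subsection{A Divergence and the Two-Point Condition}

When $r(z)$ and $r(w)$ are positive, define
\begin{equation}\label{eq:D}
D_r(z,w)=\log\frac{r(z)\,r(w)}{|r(z,w)|^2}.
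\end{equation}
This is the diastasis of Calabi (1953). For a squared norm $\|f\|^2$ it is the R\'enyi divergence of order $1/2$ between the pure quantum states defined by $f(z)$ and $f(w)$, and in particular it is nonnegative.

The divergence is additive: $D_{rr'}=D_r+D_{r'}$. Hence $D_r\ge0$ is necessary for any power of $r$ to be a squared norm. In terms of \eqref{eq:rep}, it says that the form is positive semidefinite on the span of $h(z)$ and $h(w)$. The next definition makes this requirement strict, and extends it to limits of such points and to infinitely near pairs.

\begin{definition}[Two-Point Condition]
The form $[\cdot,\cdot]$, or the polynomial $r$, satisfies the \emph{two-point condition} if $[v,v]>0$ for every nonzero $v$ in
\[
S=\{y+y':y,y'\in Y\}\ \cup\bigcup_{y\in Y\setminus\{0\}}T_y.
\]
\end{definition}

As $Y$ is a cone, $S$ contains $Y$ and every plane spanned by two of its vectors. The definitions of $Y$, $T_y$ and $S$ make sense for any homogeneous ideal $I$, and we use this generality in \S\ref{sec:proof}.

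\section{Characterization of Squared Norms in Large Powers}\label{sec:char}

\begin{theorem}\label{thm:main}
For a nonzero, nonnegative Hermitian polynomial $r$, the following are equivalent:
\begin{enumerate}
\item $r^n$ is a squared norm for some $n\ge1$.
\item $r^n$ is a squared norm for all large $n$.
\item $r$ satisfies the two-point condition.
\end{enumerate}
\end{theorem}

Condition (iii) involves no exponent: it asks whether one Hermitian form is positive on one explicit set. If the coefficients of $r$ lie in $\mathbb{Q}(i)$, generators of $I$ can be computed by elimination, and (iii) becomes a first-order sentence over the real numbers. By Tarski's theorem, it is therefore decidable whether some power of $r$ is a squared norm. A search over exponents could only confirm a positive answer.

\subsection{Examples}

The first example shows that the tangent spaces cannot be left out of the condition. The second gives positive instances with a singular cone.

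\paragraph{Example 1.} Let $A$ and $B$ range over complex matrices of sizes $a\times j$ and $j\times a$, with $a>2j$. Using the Hilbert--Schmidt norm, set
\[
r(A,B)=\|AB\|^2-\lambda|\operatorname{tr}AB|^2,\qquad 1/a<\lambda\le1/j.
\]
Here $h=AB$, the form is $[v,v]=\|v\|^2-\lambda|\operatorname{tr}v|^2$, and $Y$ consists of the matrices of rank at most $j$. On matrices of rank at most $i\le a$, the maximum of $|\operatorname{tr}v|^2/\|v\|^2$ is $i$. So $r$ is nonnegative, but is not a squared norm.

If $j=1$, then $S$ is the set of matrices of rank at most two. Large powers of $r$ are thus squared norms exactly when $\lambda<1/2$.

If $j\ge2$, let $y$ have rank one. For every $v$ of rank one the line $y+\C v$ lies in $Y$, so $T_y$ is the space of all matrices. Hence no power of $r$ is a squared norm. Yet for $\lambda<1/(2j)$ the form is positive on all nonzero sums of two vectors of $Y$, and so are all nearby forms. Even a Cauchy--Schwarz inequality that survives perturbation is therefore not sufficient.

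\paragraph{Example 2.} Let $h(z)=(1,z^2,z^3,z^4,z^5)$. Then $Y$ is the cone over a curve whose only singularity is a cusp at $z=0$. Sums of two vectors of $Y$ form a set of dimension at most four, and the tangent planes at smooth points fill a set of dimension at most three. At the cusp, the relations $y_0y_3=y_1^2$ and $y_0y_4=y_1y_2$ give $T_y\subset\{v_3=v_4=0\}$. So the closure of $S$ is a proper closed cone in $\C^5$.

Choose a unit vector $e$ outside it, and let $c<1$ be the supremum of $|\langle v,e\rangle|^2$ over unit vectors $v\in S$. For $1<\lambda<1/c$, the polynomial
\[
r=\|h\|^2-\lambda|\langle h,e\rangle|^2
\]
is not a squared norm, but all its large powers are. The curvature hypothesis of Catlin and D'Angelo fails here, because $h'(0)=0$.

\subsection{Blackwell Dominance for Pure States}

Theorem~\ref{thm:main} also has a statistical meaning. A nonzero polynomial map $\psi$ on $\C^d$ defines a quantum experiment, in which the parameter $z$ produces the pure state spanned by $\psi(z)$. Say that $\psi$ \emph{dominates} another such map $\varphi$ if a single quantum channel sends the state of $\psi(z)$ to the state of $\varphi(z)$ whenever both vectors are nonzero.

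\begin{proposition}\label{prop:pure}
Suppose the components of $\varphi$ have no common factor. Then $\psi^{\otimes n}$ dominates $\varphi^{\otimes n}$ for all large $n$ if and only if $\|\psi\|^2/\|\varphi\|^2$ is a polynomial that satisfies the two-point condition.
\end{proposition}

\section{A Characterization of Stabilization}\label{sec:mult}

We now fix a polynomial $r$ as in Theorem~\ref{thm:main}, and ask which polynomials become squared norms after multiplication by its powers.

\subsection{Syzygies}

Let $p\ne0$ be a Hermitian polynomial. As in \eqref{eq:rep}, write $p(z,w)=[g(z),g(w)]'$, with $g_1,\dots,g_m$ linearly independent and $[\cdot,\cdot]'$ nondegenerate. A \emph{syzygy} is a vector $s=(s_1,\dots,s_m)$ of homogeneous polynomials in $y$, of a common degree, such that
\[
\sum_j s_j(h(z))\,g_j(z)\equiv0.
\]
For $y\in Y\setminus\{0\}$, let
\[
E_y=\Big\{\xi\in\C^m:\ \sum_js_j(y)\xi_j=0\text{ for every syzygy }s\Big\}.
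\]

\subsection{Stabilization Theorem}

\begin{theorem}\label{thm:mult}
Let $r$ satisfy the two-point condition. The following are equivalent:
\begin{enumerate}
\item $r^np$ is a squared norm for some $n\ge0$.
\item $r^np$ is a squared norm for all large $n$.
\item $[\xi,\xi]'>0$ for every $y\in Y\setminus\{0\}$ and every nonzero $\xi\in E_y$.
\end{enumerate}
\end{theorem}

Take $r=\|z\|^2$, so that $Y=\C^d$, and suppose the $g_j$ are homogeneous of a common degree. Where $g(y)\ne0$, the syzygies $g_ie_j-g_je_i$ show that $E_y$ is the line through $g(y)$, and (iii) says that $p(y)>0$. This recovers Quillen's theorem. At a common zero of the $g_j$ the space $E_y$ can be larger, and (iii) is the additional requirement.

For instance, $p=|z_1|^4-|z_1z_2|^2+|z_2|^4$ satisfies (iii) on $\C^2$. On $\C^3$ it does not: every syzygy vanishes at $y=(0,0,1)$, so $E_y=\C^3$.

\paragraph{Proof Sketch of Theorem~\ref{thm:mult}.} For necessity, we test $r^np$ against the tensors $y^{\otimes n}\otimes\xi$. For sufficiency, we add to the matrix of $[\cdot,\cdot]'$ a large multiple of the squared syzygies. This gives a matrix kernel that is positive definite at every point of projective space, and to which the tilting estimate applies. The added terms vanish when we substitute $h$ and $g$. The full proof is in Appendix~\ref{app:mult}.

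\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Clearly (ii) implies (i). In \S\ref{sec:nec} we show that (i) implies (iii). For the remaining implication, \S\ref{sec:perfect} reduces the problem to a generic one, \S\ref{sec:ld} states the tilting estimate, and \S\ref{sec:suff} combines them. If $N=0$ then $r$ is a single squared modulus and all three conditions hold, so we assume $N\ge1$.

A homogeneous polynomial $q$ of degree $n$ is a linear functional on $\Sym^n\C^{N+1}$, with $q(y^{\otimes n})=q(y)$. Write
\[
\partial_vy^{\otimes n}=\frac{d}{ds}(y+sv)^{\otimes n}\Big|_{s=0},\qquad\text{so that}\qquad q(\partial_vy^{\otimes n})=dq_y(v).
\]
Let $[\cdot,\cdot]_n$ be the induced form on $\Sym^n\C^{N+1}$, for which $[y^{\otimes n},x^{\otimes n}]_n=[y,x]^n$. Let $W_n$ be the annihilator of $I_n$.

For the ideal of $r$, the space $W_n$ is the span of the tensors $h(z)^{\otimes n}$. Therefore
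\begin{equation}\label{eq:W}
r^n\text{ is a squared norm}\iff[\cdot,\cdot]_n\text{ is positive semidefinite on }W_n.
\end{equation}

\subsection{A Squared-Norm Power Implies the Two-Point Condition}\label{sec:nec}

Suppose $r^n$ is a squared norm. The space $W_n$ contains $y^{\otimes n}$ and $\partial_vy^{\otimes n}$ for all nonzero $y\in Y$ and all $v\in T_y$. By \eqref{eq:W}, a tensor $u\in W_n$ with $[u,u]_n=0$ is orthogonal to all of $W_n$. The polynomial $x\mapsto[x^{\otimes n},u]_n$ then belongs to $I$. Since $I$ is prime and contains no nonzero linear form, we obtain the following fact:
\begin{quote}
$(*)$ If $u\in W_n$ and $x\mapsto[x^{\otimes n},u]_n$ is a product of nonzero linear forms, then $[u,u]_n>0$.
\end{quote}
By nondegeneracy, the linear form $x\mapsto[x,v]$ is nonzero whenever $v\ne0$.

\paragraph{Points.} Let $y\in Y$ be nonzero. Applying $(*)$ to $y^{\otimes n}$ gives $[y,y]\ne0$. As $r\ge0$ and $y$ is a limit of multiples of values of $h$, we have $[y,y]>0$.

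\paragraph{Secants.} Let $y,y'\in Y$ be linearly independent, and let $u=y^{\otimes n}-cy'^{\otimes n}$ with $c\in\C$. The polynomial $[x,y]^n-\bar c[x,y']^n$ is a product of forms $[x,y-\zeta y']$, all nonzero. By $(*)$, $[u,u]_n>0$ for every $c$. So the Gram matrix of $y^{\otimes n}$ and $y'^{\otimes n}$ is positive definite, which gives $|[y,y']|^2<[y,y][y',y']$. Thus $[\cdot,\cdot]$ is positive definite on the span of $y$ and $y'$.

\paragraph{Tangents.} The space $T_y$ is the orthogonal sum of $\C y$ and $\{v\in T_y:[v,y]=0\}$. Take a nonzero $v$ in the second summand, and let $u=\partial_vy^{\otimes n}$. Then $[x^{\otimes n},u]_n=n[x,y]^{n-1}[x,v]$, so $(*)$ gives
\[
0<[u,u]_n=n[y,y]^{n-1}[v,v].
\]
Hence the form is positive definite on $T_y$. This proves (iii).

\subsection{The Perfected Kernel}\label{sec:perfect}

Let $K(y,y')$ be a Hermitian polynomial on $\C^{N+1}$ that is homogeneous of degree $k\ge1$ in $y$. We call it a \emph{kernel} of degree $k$, and regard it also as a Hermitian form on $\Sym^k\C^{N+1}$. Let $\Sigma_k$ be the union of the planes
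\[
\operatorname{span}\{y^{\otimes k},y'^{\otimes k}\}\qquad\text{and}\qquad\operatorname{span}\{y^{\otimes k},\partial_vy^{\otimes k}\},
\]
over all linearly independent pairs $(y,y')$ and $(y,v)$ in $\C^{N+1}$. We say that $K$ is \emph{generic} if it is positive on $\Sigma_k\setminus\{0\}$. Computing Gram determinants shows that this is equivalent to the three inequalities
\begin{equation}\label{eq:generic}
K(y,y)>0,\qquad D_K(y,y')>0,\qquad\partial_s\partial_{\bar s}\log K(y+sv,y+sv)\big|_{s=0}>0
\end{equation}
for all such pairs. Here $D_K=+\infty$ where $K(y,y')=0$.

Let $I$ now be any homogeneous ideal. Choose $k\ge2$ so that $I$ is generated in degrees less than $k$, and let $(q_i)$ be a basis of $I_k$. For $C>0$, the \emph{perfected kernel} is
\begin{equation}\label{eq:perfect}
K(y,y')=[y,y']^k+C\sum_iq_i(y)\overline{q_i(y')}.
\end{equation}
When $I$ is the ideal of $r$, we have $K(h(z),h(w))=r(z,w)^k$ for every $C$.

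\begin{theorem}\label{thm:perfect}
If $[\cdot,\cdot]$ satisfies the two-point condition for $I$, then the perfected kernel is generic for all large $C$.
\end{theorem}

We use the following form of a lemma of Finsler (1937).

\begin{lemma}\label{lem:finsler}
Let $\alpha$ and $\beta\ge0$ be continuous real functions on a compact space, with $\alpha>0$ wherever $\beta=0$. Then $\alpha+C\beta>0$ for all large $C$.
\end{lemma}

Indeed, the compact sets $\{\alpha+C\beta\le0\}$ decrease with $C$ and have empty intersection.

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
We first check that the Euclidean unit vectors of $\Sigma_k$ form a compact set. For orthonormal $y,v$ and $t\in(0,\pi/2]$, put
\[
e(y,v,t)=\frac{(y\cos t+v\sin t)^{\otimes k}-(y\cos t)^{\otimes k}}{\sin t},\qquad e(y,v,0)=\partial_vy^{\otimes k}.
\]
This is a continuous function on a compact parameter space. Its values are nonzero and orthogonal to $y^{\otimes k}$. The planes that make up $\Sigma_k$ are exactly the spans of $y^{\otimes k}$ and $e(y,v,t)$, and compactness follows.

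By Lemma~\ref{lem:finsler}, it remains to show that $[u,u]_k>0$ for each nonzero $u\in\Sigma_k$ annihilated by $I_k$. Multiplying the generators of $I$ by powers of linear forms shows that a nonzero $y$ lies in $Y$ as soon as $I_{k-1}$ or $I_k$ vanishes at $y$. There are three cases.

\paragraph{Case 1: $u=ay^{\otimes k}$.} Then $I_k$ vanishes at $y$, so $y\in Y$ and $[u,u]_k=|a|^2[y,y]^k>0$.

\paragraph{Case 2: $u=ay^{\otimes k}+by'^{\otimes k}$, with $ab\ne0$.} Choose a linear form $\ell$ with $\ell(y)=1$ and $\ell(y')=0$. For $q\in I_{k-1}$ we have $0=(\ell q)(u)=a\,q(y)$. Hence $y\in Y$, and by symmetry $y'\in Y$. The plane $L$ spanned by $y$ and $y'$ lies in $S$, so $[\cdot,\cdot]$ is positive definite on $L$. Then $[\cdot,\cdot]_k$ is positive definite on $\Sym^kL$, which contains $u$.

\paragraph{Case 3: $u=ay^{\otimes k}+b\,\partial_vy^{\otimes k}$, with $b\ne0$.} Choose $\ell$ with $\ell(y)=0$ and $\ell(v)=1$. For $q\in I_{k-1}$ we have $0=(\ell q)(u)=b\,q(y)$, so $y\in Y$. Next let $q$ be a generator of $I$ of degree $j<k$, and choose a linear form $\ell'$ with $\ell'(y)=1$. As $q(y)=0$,
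\[
0=(\ell'^{\,k-j}q)(u)=b\,dq_y(v).
\]
Hence $v\in T_y$. The plane $L$ spanned by $y$ and $v$ lies in $T_y$, and we conclude as in Case~2.
\end{proof}

Case~3 explains the role of the Zariski tangent space. It consists of exactly those directions in which the equations of $Y$ add no curvature.

\subsection{Large Deviations}\label{sec:ld}

A \emph{weight} of degree $l$ is an $m\times m$ matrix $M(y,y')$ of polynomials, homogeneous of degree $l$ in $y$ and in $\bar y'$, such that $M(y,y')^*=M(y',y)$ and $M(y,y)$ is positive definite for $y\ne0$. Theorem~\ref{thm:main} needs only the weight $M=1$.

\begin{proposition}\label{prop:ld}
Let $K$ be a generic kernel of degree $k$, and let $M$ be a weight of degree $l$. For all large $n$ there is a basis $(\sigma_j)$ of the $\C^m$-valued homogeneous polynomials of degree $kn+l$ such that
\[
K(y,y')^nM(y,y')=\sum_j\sigma_j(y)\sigma_j(y')^*.
\]
\end{proposition}

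This statement is not new: it is the theorem of Catlin and D'Angelo (1999) on projective space. Appendix~\ref{app:ld} gives a self-contained proof by tilting. Given an eigenvector of the coefficient matrix of $K^nM$, we find the point $y$ where it is largest and divide it by $K(\cdot,y)^n$. After this change of measure $D_K(y,\cdot)$ acts as a rate function. Points far from $y$ contribute an exponentially small amount, and nearby points contribute a positive Gaussian integral. Both estimates are uniform in $y$, so one exponent works for all eigenvectors.

\subsection{The Two-Point Condition Implies Squared Norms in Large Powers}\label{sec:suff}

Assume the two-point condition. By Theorem~\ref{thm:perfect} there are generic perfected kernels $K$ and $K'$ of degrees $k$ and $k+1$. By Proposition~\ref{prop:ld} there is an $a_0$ such that, for $a,b\ge a_0$,
\[
K^a=\sum_i|\sigma_i|^2\qquad\text{and}\qquad K'^{\,b}=\sum_j|\sigma'_j|^2,
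\]
where $(\sigma_i)$ and $(\sigma'_j)$ are bases of the homogeneous polynomials of their degrees.

Every large $n$ can be written as $ka+(k+1)b$ with $a,b\ge a_0$. The products $\sigma_i\sigma'_j$ span the homogeneous polynomials of degree $n$, so $K^aK'^{\,b}$ is a positive definite form on $\Sym^n\C^{N+1}$. By \eqref{eq:perfect}, it differs from $[y,y']^n$ by a sum of terms $f(y)\overline{f'(y')}$ with $f\in I_n$. These terms vanish on $W_n$. Hence $[\cdot,\cdot]_n$ is positive definite on $W_n$, and by \eqref{eq:W}, $r^n$ is a squared norm. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Singular Varieties}

Until its final appeal to \eqref{eq:W}, the argument of \S\ref{sec:perfect}--\S\ref{sec:suff} used neither the primeness of $I$ nor the nondegeneracy of the form. We have therefore proved more.

\begin{theorem}\label{thm:singular}
Let $I$ be any homogeneous ideal, and let $[\cdot,\cdot]$ be a Hermitian form that satisfies the two-point condition for $I$. Then $[\cdot,\cdot]_n$ is positive definite on $W_n$ for all large $n$.
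\end{theorem}

To state this geometrically, let $L$ be a very ample line bundle on a complex projective scheme $X$, and embed $X$ by the sections of $L$. A Hermitian algebraic function $R$ on $L$ is a Hermitian form on the dual of $H^0(X,L)$. For large $n$, the space $W_n$ is the dual of $H^0(X,L^n)$. So if $R$ is positive definite on every subscheme of length at most two, then $R^n$ is the sum of the squared moduli of a basis of $H^0(X,L^n)$ for all large $n$. The scheme may be singular, reducible or nonreduced.

\section{Discussion and Related Literature}\label{sec:lit}

\paragraph{Hermitian Positivity.} Catlin and D'Angelo (1999) assume a smooth base, a positive metric, a strict Cauchy--Schwarz inequality and strict curvature. On a smooth embedded variety these hypotheses amount to the two-point condition. Our contribution is to find the condition that replaces them in general, and to prove it both necessary and sufficient.

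Varolin (2008) treats quotients of squared norms by resolution of singularities. His criterion is that the negative part of the polynomial can be increased by a constant factor without destroying nonnegativity. Example~1 shows that the corresponding guess for powers, with the Cauchy--Schwarz inequality in place of nonnegativity, is false. Varolin's theorem allows an arbitrary squared norm as multiplier, whereas in Theorem~\ref{thm:mult} the multiplier is prescribed.

Penalty arguments like Lemma~\ref{lem:finsler} are classical. Kummer and Netzer (2026) combine one with the matrix version of Quillen's theorem, due to Catlin and D'Angelo (1997), in their work on the generalized Lax conjecture. The proof of Theorem~\ref{thm:mult} uses a similar combination.

\paragraph{Polynomials with Nonnegative Coefficients.} A polynomial in $|z_1|^2,\dots,|z_d|^2$ is a squared norm when its coefficients are nonnegative. In this diagonal case, Handelman (1992) shows that one good power implies that all large powers are good, and Handelman (1986) solves the multiplier problem. De Angelis (2003) and Tan and To (2019) characterize full positivity of large powers, in one variable and for smooth Newton polytopes respectively. Michelen and Sahasrabudhe (2020) characterize nonnegativity of large powers in one variable. Their covering condition on the exponents is the model for our condition at singular points. The arguments in these papers rely on the monomial structure, which a general Hermitian polynomial lacks.

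\paragraph{Large Samples.} Our method resembles that of Mu, Pomatto, Strack and Tamuz (2021). The term ``perfected'' is borrowed from their perfected log-likelihood ratio, which also modifies the object of study so that a large deviation estimate applies. Unlike them, we give no explicit bound on the number of factors. Such a bound would require an estimate of the constant $C$ in Theorem~\ref{thm:perfect}, and we leave this open.

\appendix
\bigskip
\begin{center}{\bf\Large Appendix}\end{center}

\section{Proof of Proposition~\ref{prop:ld}}\label{app:ld}

The local computation below is the usual one for approximate reproducing kernels; see Catlin and D'Angelo (1999) and Berman, Berndtsson and Sj\"ostrand (2008). All implied constants depend only on $K$ and $M$.

\paragraph{An integral operator.} By \eqref{eq:generic}, $\log K(y,y)$ is the potential of a K\"ahler metric on $\PP^N$. Let $\mu$ be the measure whose density in any affine chart is the determinant of the complex Hessian of $\log K$. Let $H$ be the space of $\C^m$-valued homogeneous polynomials of degree $kn+l$. For $s\in H$, the quantity
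\[
|s|_u=K(u,u)^{-n/2}\,\big\|M(u,u)^{-1/2}s(u)\big\|
\]
depends only on the point $[u]\in\PP^N$. Give $H$ the Hilbert norm whose square is $(n/\pi)^N\int|s|_u^2\,d\mu(u)$, and define $\mathcal T\colon H\to H$ by
\[
(\mathcal Ts)(y)=\Big(\frac n\pi\Big)^N\int_{\PP^N}\frac{K(y,u)^n}{K(u,u)^n}\,M(y,u)M(u,u)^{-1}s(u)\,d\mu(u).
\]
Expand $K^nM=\sum_{i,j}b_{ij}\,e_i(y)e_j(y')^*$ in an orthonormal basis $(e_i)$ of $H$. Then $(b_{ij})$ is Hermitian, and it is the matrix of $\mathcal T$. It suffices to show that its eigenvalues are positive.

Let $\mathcal Ts=\lambda s$. Normalize $s$ so that $\max_u|s|_u=1$, and let the maximum be attained at a unit vector $y$.

\paragraph{The rate function.} Choose a basis $v_1,\dots,v_N$ of the Euclidean complement of $y$ that is orthonormal for the complex Hessian of $\log K$ at $y$. Such frames $(y,v_1,\dots,v_N)$ form a compact set, so the following estimates are uniform in the frame.

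Use the chart $u=y+\sum_iw_iv_i$, and write $D(w)=D_K(y,u)$. In \eqref{eq:D} the purely holomorphic and purely antiholomorphic terms of the Taylor series of $\log K(u,u)$ cancel. Hence
\[
D(w)=|w|^2+O(|w|^3),\qquad d\mu=(1+O(|w|))\,dw,
\]
where $dw$ is Lebesgue measure. Fix $\delta>0$ so that for $|w|\le\delta$ we have $K(u,y)\ne0$ and
\begin{equation}\label{eq:rate}
\tfrac34|w|^2\le D(w)\le\tfrac54|w|^2.
\end{equation}
By \eqref{eq:generic} and compactness, there is an $\eta>0$ such that $D_K(y,u)\ge\eta$ at every point of $\PP^N$ outside the ball $|w|<\delta$.

\paragraph{Tilting.} On the closed ball define the holomorphic function
\[
\tilde s(w)=\frac{K(y,y)^{n/2}}{K(u,y)^n}\,M(y,y)^{-1/2}s(u).
\]
Since $|s|_u\le|s|_y=1$, it satisfies
\begin{equation}\label{eq:tilt}
\|\tilde s(0)\|=1,\qquad\|\tilde s(w)\|=O\big(e^{nD(w)/2}\big).
\end{equation}

Multiply the identity $\lambda s(y)=(\mathcal Ts)(y)$ by $K(y,y)^{-n/2}M(y,y)^{-1/2}$. The matrix $M(y,y)^{-1/2}M(y,u)M(u,u)^{-1/2}$ is bounded, so the integrand has norm $O(e^{-nD_K(y,u)/2})$. Outside the ball this is $O(e^{-n\eta/2})$. Inside the ball, $M(y,u)M(u,u)^{-1}=\mathrm{Id}+O(|w|)$. Therefore
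\[
\lambda\tilde s(0)=\Big(\frac n\pi\Big)^N\int_{|w|<\delta}e^{-nD(w)}\big(\mathrm{Id}+O(|w|)\big)\tilde s(w)\,dw+O\big(n^Ne^{-n\eta/2}\big).
\]
By \eqref{eq:rate} and \eqref{eq:tilt}, replacing the integrand with $e^{-n|w|^2}\tilde s(w)$ causes an error of order at most
\[
n^N\int_{\C^N}\big(|w|+n|w|^3\big)e^{-n|w|^2/8}\,dw=O(n^{-1/2}).
\]
The average of $\tilde s$ over each sphere about the origin is $\tilde s(0)$. Thus
\[
\lambda\tilde s(0)=\tilde s(0)\Big(\frac n\pi\Big)^N\int_{|w|<\delta}e^{-n|w|^2}\,dw+O(n^{-1/2}).
\]
The Gaussian factor differs from $1$ by an exponentially small amount. So every eigenvalue equals $1+O(n^{-1/2})$, and is positive for large $n$. \qed

\section{Proof of Proposition~\ref{prop:pure}}

We first show that $\psi$ dominates $\varphi$ if and only if $\|\psi\|^2=\|\varphi\|^2\|e\|^2$ for a polynomial map $e$. This is a version of the Gram matrix criterion of Chefles, Jozsa and Winter (2004).

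Given a channel, its Stinespring isometry $V$ satisfies $V\psi(z)=\varphi(z)\otimes e(z)$ on a dense open set, for some vector function $e$. Each $\varphi_je$ is a polynomial map, and the $\varphi_j$ have no common factor, so $e$ is a polynomial map. Taking norms gives the identity. Conversely, the identity implies by polarization that the families $\psi(z)$ and $\varphi(z)\otimes e(z)$ have the same inner products. They are therefore related by an isometry of their spans. Discarding the second factor gives a channel on the span of the $\psi(z)$, which we extend arbitrarily to the whole space.

The components of $\varphi^{\otimes n}$ also have no common factor. So $\psi^{\otimes n}$ dominates $\varphi^{\otimes n}$ exactly when $(\|\psi\|^2/\|\varphi\|^2)^n$ is a squared norm. By unique factorization in $\C[z,\bar z]$, this forces $\|\psi\|^2/\|\varphi\|^2$ to be a polynomial, which is Hermitian and nonnegative. The result now follows from Theorem~\ref{thm:main}. \qed

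\section{Proof of Theorem~\ref{thm:mult}}\label{app:mult}

Clearly (ii) implies (i).

\paragraph{(i) implies (iii).} Let $U$ be the span of the tensors $h(z)^{\otimes n}\otimes g(z)$. If $r^np$ is a squared norm, the tensor product of $[\cdot,\cdot]_n$ and $[\cdot,\cdot]'$ is positive semidefinite on $U$. The annihilator of $U$ is the space of syzygies of degree $n$. Hence $y^{\otimes n}\otimes\xi\in U$ for every nonzero $y\in Y$ and every $\xi\in E_y$.

It follows that $[y,y]^n[\xi,\xi]'\ge0$, where $[y,y]>0$. If $[\xi,\xi]'=0$, then $y^{\otimes n}\otimes\xi$ is orthogonal to $U$, that is,
\[
[h(z),y]^n\,[g(z),\xi]'\equiv0.
\]
The first factor is a nonzero polynomial, so the second vanishes identically. By linear independence and nondegeneracy, $\xi=0$.

\paragraph{(iii) implies (ii).} If $N=0$ there are no nonzero syzygies, so (iii) says that $p$ is a squared norm, and (ii) follows. Assume $N\ge1$, and let $K$ be a generic perfected kernel of degree $k$.

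The syzygies span a finitely generated graded submodule of $\C[y]^m$. Choose a multiple $l$ of $k$ that is at least the degree of every generator. Let $(s^i)$ be a basis of the syzygies of degree $l$, written as column vectors. Multiplying generators by powers of linear forms shows that, for $y\ne0$, the vectors $s^i(y)$ span the values at $y$ of all syzygies.

So the common kernel of the maps $\xi\mapsto\xi^{\mathsf T}s^i(y)$ is $E_y$ when $y\in Y$. When $y\notin Y$ it is zero, because a homogeneous $q\in I$ times any coordinate vector is a syzygy.

Write $[\xi,\xi']'=\xi^{\mathsf T}J\bar\xi'$ with $J$ Hermitian, and set
\[
M(y,y')=K(y,y')^{l/k}J+C\sum_is^i(y)s^i(y')^*.
\]
Then
\[
\xi^{\mathsf T}M(y,y)\bar\xi=K(y,y)^{l/k}[\xi,\xi]'+C\sum_i|\xi^{\mathsf T}s^i(y)|^2.
\]
Apply Lemma~\ref{lem:finsler} on the set of pairs of unit vectors $(y,\xi)$. By (iii), $M$ is a weight for large $C$.

Proposition~\ref{prop:ld} now gives $K^nM=\sum_j\sigma_j\sigma_j^*$ for some $n$. Substitute $y=y'=h(z)$, and multiply by $g(z)^{\mathsf T}$ on the left and by $\overline{g(z)}$ on the right. The syzygy terms vanish, leaving
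\[
r(z)^{kn+l}\,p(z)=\sum_j\big|g(z)^{\mathsf T}\sigma_j(h(z))\big|^2.
\]
By Theorem~\ref{thm:main}, all large powers of $r$ are squared norms. Multiplying by them proves (ii). \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Berman, R., B. Berndtsson and J. Sj\"ostrand (2008). A direct approach to Bergman kernel asymptotics for positive line bundles. \emph{Ark. Mat.} 46, 197--217.

Calabi, E. (1953). Isometric imbedding of complex manifolds. \emph{Ann. of Math.} 58, 1--23.

Catlin, D. W. and J. P. D'Angelo (1997). Positivity conditions for bihomogeneous polynomials. \emph{Math. Res. Lett.} 4, 555--567.

Catlin, D. W. and J. P. D'Angelo (1999). An isometric imbedding theorem for holomorphic bundles. \emph{Math. Res. Lett.} 6, 43--60.

Chefles, A., R. Jozsa and A. Winter (2004). On the existence of physical transformations between sets of quantum states. \emph{Int. J. Quantum Inf.} 2, 11--21.

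D'Angelo, J. P. (2011). Hermitian analogues of Hilbert's 17-th problem. \emph{Adv. Math.} 226, 4607--4637.

D'Angelo, J. P. and D. Varolin (2004). Positivity conditions for Hermitian symmetric functions. \emph{Asian J. Math.} 8, 215--232.

De Angelis, V. (2003). Asymptotic expansions and positivity of coefficients for large powers of analytic functions. \emph{Int. J. Math. Math. Sci.} 2003, 1003--1025.

Finsler, P. (1937). \"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen. \emph{Comment. Math. Helv.} 9, 188--192.

Handelman, D. (1986). Deciding eventual positivity of polynomials. \emph{Ergodic Theory Dynam. Systems} 6, 57--79.

Handelman, D. (1992). Polynomials with a positive power. \emph{Contemp. Math.} 135, 229--230.

Kummer, M. and T. Netzer (2026). The generalized Lax conjecture for strictly hyperbolic polynomials. arXiv:2609.24542.

Michelen, M. and J. Sahasrabudhe (2020). A characterization of polynomials whose high powers have non-negative coefficients. \emph{Discrete Analysis} 2020:20.

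Mu, X., L. Pomatto, P. Strack and O. Tamuz (2021). From Blackwell dominance in large samples to R\'enyi divergences and back again. \emph{Econometrica} 89, 475--506.

Quillen, D. (1968). On the representation of Hermitian forms as sums of squares. \emph{Invent. Math.} 5, 237--242.

Tan, C. and W.-K. To (2019). Characterization of polynomials whose large powers have fully positive coefficients. arXiv:1902.03379.

Varolin, D. (2008). Geometry of Hermitian algebraic functions. Quotients of squared norms. \emph{Amer. J. Math.} 130, 291--315.

\endgroup
\end{document}
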